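\documentclass[12pt]{amsart}
\usepackage[margin=1in,centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\meo}{meo}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vb}{vb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}

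\begin{document}

\title{On the reduction of the Gap Conjecture to just-infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $\beta<1/3$ the Gap Conjecture with parameter $\beta$ holds for all finitely generated
groups as soon as it holds for just-infinite groups. Such a reduction was stated by Grigorchuk for
$\beta=1/6$, and was established by Bartholdi, Tointon and Yadin for a growth bound smaller than every
$e^{n^\beta}$. The main step is to show that a group of growth at most $e^{n^\beta}$, $\beta<1/3$, has finite
virtual first Betti number. It also follows that right orderable groups satisfy the conjecture with every
parameter $\beta<1/3$.
\end{abstract}
\maketitle

\section{Introduction}

By Gromov's theorem \cite{gromov}, a finitely generated group has polynomial growth if and only if it is
virtually nilpotent. R.~Grigorchuk, who constructed the first groups of intermediate growth \cite{gr84},
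conjectured that growth slower than $e^{\sqrt n}$ is necessarily polynomial \cite{gr91,gr14}. This is the
\emph{Gap Conjecture}. Its version with $e^{n^\beta}$ in place of $e^{\sqrt n}$ is denoted $G(\beta)$, and is
open for every $\beta\in(0,1/2]$. It is known for residually nilpotent groups with $\beta=1/2$ \cite{gr89,LM}.
For residually solvable groups it was proved by J.S.~Wilson with $\beta=1/6$ \cite{wilson}, and by S.~Eberhard
and E.~Maini with any $\beta<1/4$ \cite{EM}. Further classes of residually finite groups are treated in
\cite{EMST}.

The main theorem of \cite{gr14} states that $G(1/6)$ holds for all groups if it holds for just-infinite
groups. The argument given there passes over one case, which we describe in Section~\ref{s:conj}. Recently
L.~Bartholdi, M.~Tointon and A.~Yadin \cite{BTY} completed the reduction, but with a much smaller function,
roughly $\exp\exp((\log n)^{1/5})$, in place of $e^{n^{1/6}}$.

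In this note we prove the reduction for every parameter $\beta<1/3$, with no additional hypothesis
(Theorem~\ref{main}). We also prove $G(\beta)$, $\beta<1/3$, for right orderable groups
(Theorem~\ref{orderable}). Both results follow from the fact that a group of growth at most $e^{n^\beta}$,
$\beta<1/3$, cannot have virtually abelian quotients of arbitrarily large rank (Theorem~\ref{betti}). We do
not reach the parameter $1/2$, and we do not obtain the $*$-versions considered in \cite{gr14}.

The approach of \cite{BTY} is to find short translations in a virtually abelian quotient. This requires bounds
for diameters of finite simple groups, and the polynomial bounds needed for a positive $\beta$ are not known.
We estimate instead the entropy of a random walk, using a harmonic cocycle. For this it is enough to control
the covariance of the cocycle, and the problem becomes one about matrices which almost commute with the
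generators of a finite subgroup of $GL_d(\Q)$. We solve the latter problem with the optimal exponent
(Theorem~\ref{rational}), using the classification of finite simple groups.

Sections~\ref{s:prelim} and \ref{s:conj} contain background. Sections~\ref{s:graphs}--\ref{s:rational} deal
only with finite groups. In Section~\ref{s:growth} we return to growth, and the last two sections are devoted
to right orderable groups and to the reduction itself.

\section{Preliminary facts}\label{s:prelim}

Whenever we speak of the growth of a group, the group is finitely generated. For a finite symmetric generating
set $S$ of $G$ we denote by $|g|$ the word length, and by $\gamma_G(n)$ the number of elements of length at
most $n$. We write $\gamma_1\preceq\gamma_2$ if $\gamma_1(n)\le C\gamma_2(Cn)$ for some $C$ and all $n\ge1$,
and $\gamma_1\prec\gamma_2$ if in addition $\gamma_2\not\preceq\gamma_1$. Growth does not increase on passing
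to quotients or to finitely generated subgroups. The \emph{virtual first Betti number} $\vb(G)$ is the
supremum of $\dim H_1(H;\Q)$ over subgroups $H$ of finite index in $G$.

\begin{thm}\label{known}
Let $G$ be a group of subexponential growth.

(i) (Rosset \cite{rosset}) If $G/K$ is virtually solvable, then $K$ is finitely generated.

(ii) (Wolf \cite{wolf}) If $G$ is virtually polycyclic, then it is virtually nilpotent.

(iii) (Grigorchuk \cite{gr89}, Lubotzky and Mann \cite{LM}) If $G$ is residually nilpotent and
$\gamma_G\prec e^{\sqrt n}$, then $G$ is virtually nilpotent.
\end{thm}

The notation $A\ll B$ means $A=O(B)$. Implied constants are absolute unless a subscript shows otherwise. For a
finite group $L$, let $\diam L$ be the largest diameter of a connected Cayley graph of $L$, and let $\meo(L)$
be the largest order of an element. By Schreier's lemma, for $N\unlhd L$,
\begin{equation}\label{schreier}
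\diam L\le \diam (L/N)+(2\diam(L/N)+1)\diam N .
\end{equation}

\begin{thm}\label{finite}
(i) (Babai and Seress \cite{BS}) If $L\le\Sym(w)$, then $\log(1+\diam L)\ll\sqrt{w\log 2w}$.

(ii) (Breuillard and Tointon \cite{BT}) For every $\varepsilon>0$ and every finite group $L$,
\[\diam L\ll_\varepsilon |L|^\varepsilon\meo(L).\]

(iii) (Liebeck and Shalev \cite{LS01}) If $X$ is a conjugation invariant subset of a nonabelian finite simple
group $T$ and $|X|>1$, then every element of $T$ is a product of $O(\log|T|/\log|X|)$ elements of $X$.

(iv) (Shitov \cite{shitov}) The algebra generated by a set of $n\times n$ matrices is spanned by the words of
length at most $2n\log_2n+4n$ in these matrices.
\end{thm}

Part (ii) is a consequence of \cite[Theorem 4.1]{BT}. That theorem says that if a Cayley graph of $L$ has
diameter $D\ge|L|^\varepsilon$, with $D$ large in terms of $\varepsilon$, then the ball of radius $D^{3/4}$
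contains a normal subgroup whose quotient has an abelian subgroup of index $O_\varepsilon(1)$. An abelian group
$A$ has diameter at most $\meo(A)\log_2|A|$, so in this case $D\ll_\varepsilon\meo(L)\log|L|$ by
\eqref{schreier}.

\section{Gap Conjecture and its reductions}\label{s:conj}

We use the terminology of \cite{gr14}.

\begin{conj}[$G(\beta)$]
A group $G$ with $\gamma_G\prec e^{n^\beta}$ has polynomial growth.
\end{conj}

\begin{conj}[$G^*(\beta)$]
A group $G$ which is not virtually nilpotent has $\gamma_G\succeq e^{n^\beta}$.
\end{conj}

An infinite group is \emph{just-infinite} if all its proper quotients are finite. Every infinite finitely
generated group has a just-infinite quotient. The strategy of \cite{gr14}, related to that of \cite{BM}, is to
take such a quotient of a slowly growing group, pass to the kernel, and repeat. The difficulty is to show that
the process stops. See also \cite{gr26} on reductions of the conjecture.

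In \cite{gr14} the quotients are taken to be $\Z$ or $D_\infty$. An infinite process then yields a residually
solvable group, to which Wilson's theorem applies; with \cite{EM} this case is covered for $\beta<1/4$.
However, there are other just-infinite groups of polynomial growth, for example $\Z^4\rtimes\Alt(5)$. So
nonsolvable finite groups may appear at every step, and results on residually solvable groups are not enough.

What is needed is a bound on the Hirsch lengths of the virtually nilpotent quotients of a slowly growing group.
Such a bound is obtained in \cite[Theorem 3.6]{BTY} under the assumption that
\[
\limsup_{n\to\infty}\frac{(\log\log\gamma_G(n))^5\log\log n}{\log n}
\]
does not exceed a certain absolute constant. Question 4.4 of \cite{BTY} asks whether a group with no such bound
must have growth $\succeq e^{n^\beta}$ for some $\beta>0$. We will show that, for each $\beta<1/3$, its growth
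function exceeds $e^{n^\beta}$ for infinitely many $n$. This suffices for the reduction.

\section{Almost invariant vectors on labelled graphs}\label{s:graphs}

Representations of finite groups are finite dimensional and, unless stated otherwise, complex and unitary. For
an operator, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We will use the
inequality $\|A\|^2\le\sum\|A_{ab}\|^2$ for a block matrix $A=(A_{ab})$.

Let $F$ be a finite group. An \emph{$F$-graph} is a finite connected graph $\Omega$, with loops and multiple
edges allowed, in which every edge $\omega$ is oriented from $\omega_-$ to $\omega_+$ and has a label
$g_\omega\in F$. A \emph{section} of a representation $(\rho,E)$ is a function $u$ from the vertices to $E$.
If $\Omega$ has $n$ vertices, put
\[
\eta(u)=\Big(n\sum_\omega\|u(\omega_+)-\rho(g_\omega)u(\omega_-)\|^2\Big)^{1/2}.
\]
Call $u$ \emph{flat} if $\eta(u)=0$, and let $u^\flat$ be the orthogonal projection of $u$ to the space of
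flat sections. Let $c(\rho)$ be the least constant such that
\[
\|u(x)-u^\flat(x)\|\le c(\rho)\,\eta(u)
\]
for all $F$-graphs, sections $u$ and vertices $x$. For two representations $\rho,\rho'$ define $R(\rho,\rho')$
in the same way, using sections of $\Hom(\rho',\rho)$, with the Hilbert--Schmidt norm in $\eta$ but the
\emph{operator} norm on the left side. We abbreviate $R(\rho,\rho)$ to $R(\rho)$. Clearly
$R(\rho)\le c(\End\rho)$. These constants depend only on the equivalence classes of the representations, and do
not increase under pulling back by a homomorphism $F'\to F$.

Replacing $u(x)$ by $\rho(h_x)u(x)$ and $g_\omega$ by $h_{\omega_+}g_\omega h_{\omega_-}^{-1}$, we may always
make the labels on a spanning tree trivial. The labels then generate a subgroup $L\le F$, the \emph{holonomy
group}, and the flat sections are the constants with values in $E^L$. By the Cauchy--Schwarz inequality along
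the tree,
\begin{equation}\label{tree}
\|u(x)-u(y)\|\le\eta(u),\qquad \|\rho(g_\omega)u(x)-u(x)\|\le3\eta(u)
\end{equation}
for all vertices $x,y$ and all edges $\omega$.

\begin{lem}\label{formal}
(i) $c(\rho)$ is the maximum of $c(\tau)$, and $R(\rho,\rho')$ is the maximum of $R(\tau,\tau')$, over
irreducible constituents $\tau$ of $\rho$ and $\tau'$ of $\rho'$.

(ii) $c(\rho)\le1+3\max\{\diam L: L\le\rho(F)\}$.

(iii) $c(\ell^2(Y)\otimes\rho)\le|Y|\,c(\rho)$ for every finite $F$-set $Y$.

(iv) If $\rho$ is induced from a representation $\sigma$ of $H\le F$, then
$R(\rho)\le[F:H]^2R(\sigma_1,\sigma_2)$, where $\sigma_1,\sigma_2$ are the pullbacks of $\sigma$ by the two
projections $H\times H\to H$.

(v) If $M\unlhd F$, then $R(\rho)\le[F:M]\,R(\rho|_M)$.
\end{lem}

\begin{proof}
Part (i) holds because $\eta^2$ is additive over orthogonal summands. For (ii), note that $u^\flat(x)$ is the
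average of $\rho(g)u(y)$ over vertices $y$ and elements $g$ of the holonomy group, and apply \eqref{tree}.

For an $F$-set $Y$ consider the covering graph $\Omega\times Y$, with edges from $(\omega_-,y)$ to
$(\omega_+,g_\omega y)$ labelled $g_\omega$. A section $u$ of $\ell^2(Y)\otimes\rho$ on $\Omega$ is the same as
a family of sections $u_i$ of $\rho$ on the components of this cover. If the components have degrees
$k_i\le|Y|$, then $\eta(u)^2=\sum_i\eta(u_i)^2/k_i$, while
$\|u(x)-u^\flat(x)\|^2\le c(\rho)^2\sum_ik_i\eta(u_i)^2$. This gives (iii).

The proof of (iv) is the same, with $Y=(F/H)^2$. Indeed, write elements of $\End\rho$ as block matrices indexed
by $F/H$. Then $g\in F$ moves the block in position $(a,b)$ to position $(ga,gb)$, and multiplies it on the two
sides by elements of $\sigma(H)$.

For (v), a component of $\Omega\times F/M$ has degree $k\le[F:M]$ and holonomy group contained in $M$. Lifting
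a section to this component multiplies $\eta$ by $k$ and commutes with $\flat$.
\end{proof}

The next statement will handle the term $R(\sigma_1,\sigma_2)$. The reason behind it is that two different sets
of roots of unity with much Galois symmetry cannot be close to each other.

\begin{prop}\label{hom}
Let $\rho,\rho'$ be representations of $F$ of dimension at most $r$, whose characters take values in a number
field $K$ of degree $f$. Put $R_0=\max(R(\rho),R(\rho'))$. Then
\[R(\rho,\rho')\le 8R_0+O\big(fr^2\log(2fr)\big).\]
\end{prop}

\begin{proof}
Fix an $F$-graph with holonomy group $L$, and decompose $\rho$ and $\rho'$ under $L$. It suffices to consider a
nonzero section $A$ of $\Hom(\tau',\tau)$, where $\tau\subset\rho|_L$ and $\tau'\subset\rho'|_L$ are
irreducible. If $\tau\cong\tau'$, the constant $R_0$ works. Otherwise $A^\flat=0$. Normalize $A$ so that
$\max_x\|A(x)\|=1$, let $X$ be a value of $A$ of norm $1$, and put $\eta=\eta(A)$. We may assume that
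$8R_0\eta\le1$, and we must show that $1/\eta\ll fr^2\log(2fr)$.

The section $AA^*$ of $\End\tau$ has $\eta(AA^*)\le2\eta$, and its flat part is scalar by Schur's lemma. So
$XX^*$ is within $2R_0\eta\le1/4$ of a scalar in operator norm. As $1$ is an eigenvalue of $XX^*$, all its
eigenvalues are at least $1/2$. The same holds for $X^*X$. Thus $\tau$ and $\tau'$ have the same dimension $s$,
and $\|X^{-1}\|_2\le\sqrt{2s}$.

The characters $\chi,\chi'$ of $\tau,\tau'$ are different. By Theorem~\ref{finite}(iv), applied to
$\tau\oplus\tau'$, there is a product $g$ of $O(s^{3/2})$ labels with $\chi(g)\ne\chi'(g)$. By \eqref{tree},
\[\|\tau(g)X-X\tau'(g)\|_2\ll s^{3/2}\eta.\]
Let $\nu(\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue of $\tau(g)$ minus its multiplicity for
$\tau'(g)$, and let $D\neq\emptyset$ be the support of $\nu$. Let $\phi:\CC\to\R$ be $1$-Lipschitz. Writing $X$
in orthonormal eigenbases, we see that
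$\|\phi(\tau(g))X-X\phi(\tau'(g))\|_2\le\|\tau(g)X-X\tau'(g)\|_2$. Multiplying by $X^{-1}$ and taking the trace
gives
\begin{equation}\label{lip}
\Big|\sum_\zeta\nu(\zeta)\phi(\zeta)\Big|\ll s^2\eta .
\end{equation}
We now find $\phi$ for which the left side is large.

Let $\Gamma$ be the Galois group over $K$ of the field obtained by adjoining the $|F|$-th roots of unity. It is
abelian. All $\Gamma$-conjugates of $\chi$ occur in $\rho|_L$, so the stabilizer $\Gamma_1$ of $\chi$ has index
at most $h=r/s$. The same holds for the stabilizer $\Gamma_2$ of $\chi'$. Since $\nu$ is the difference of a
$\Gamma_1$-invariant and a $\Gamma_2$-invariant function,
\[
\nu(\zeta)=\nu(\alpha_1\zeta)+\nu(\alpha_2\zeta)-\nu(\alpha_1\alpha_2\zeta)\qquad(\alpha_i\in\Gamma_i).
\]
Taking $\alpha_1,\alpha_2$ at random, we see that for $\zeta\in D$ at least a third of one of the orbits
$\Gamma_1\zeta$, $\Gamma_2\zeta$, $\Gamma_1\Gamma_2\zeta$ lies in $D$. Hence the set $\Sigma=\Gamma D$
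satisfies $|\Sigma|\le3h|D|$.

Consider the $\Gamma$-orbit of a pair of distinct points $\zeta,\zeta'\in\Sigma$, and let $k$ be the order of
$\xi=\zeta/\zeta'$. Both points have degree at most $r$ over $K$, so Euler's function satisfies
$\varphi(k)\le fr^2$. Therefore $k/\varphi(k)\le\Lambda$, where $\Lambda=2+\log_2(fr^2)$. The orbit of $\xi$
has at least $\varphi(k)/f$ elements. At most $\delta k/2$ nontrivial $k$-th roots of unity are within distance
$\delta$ of $1$. So the proportion of pairs in the orbit whose two points are within distance $\delta$ is at
most $\delta f\Lambda/2$, and $\Sigma$ contains at most $\delta f\Lambda|\Sigma|^2/2$ such ordered pairs.

Take $\delta=|D|/(f\Lambda|\Sigma|^2)$. Then at least half of the points of $D$ are at distance more than
$\delta$ from all other points of $D$. Put $\phi=\frac\delta2\operatorname{sign}\nu$ at these points and
$\phi=0$ on the rest of $D$, and extend $\phi$ to a $1$-Lipschitz function on $\CC$. Then
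\[
\sum_\zeta\nu(\zeta)\phi(\zeta)\ge\frac{\delta|D|}4\ge\frac1{36f\Lambda h^2}.
\]
By \eqref{lip}, $1/\eta\ll f\Lambda h^2s^2=f\Lambda r^2$.
\end{proof}

\section{Projective representations of finite simple groups}\label{s:simple}

The aim of this section is the following statement. Standard facts on simple groups may be found in \cite{KL}.

\begin{prop}\label{simple}
For every $\varepsilon\in(0,1)$ there is $C$ with the following property. Let a nonabelian finite simple group
$T$ have an irreducible projective representation of dimension $m\ge2$, and let $T$ act on $\Mat_m(\CC)$ by
conjugation. Then one of the following holds:

(a) $|T|\le C$;

(b) $|\Aut T|\le m^C$ and $\meo(\Aut T)\le m^{2+\varepsilon}$;

(c) $|\Out T|\le m^\varepsilon$, and there is an $\Aut T$-set $Y$ with $|Y|\le m^{2+\varepsilon}$ such that
every irreducible $T$-constituent of $\Mat_m(\CC)$ occurs in $\ell^2(Y)$.
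\end{prop}

We need two lemmas on classical groups. They are variants of results on the rank and the level of a
representation, due to Gurevich and Howe \cite{GH} and to Guralnick, Larsen and Tiep \cite{GLT}. We give direct
proofs which cover all types at once.

Let $V=\F^n$, where $|\F|=Q$ and $n$ is larger than a suitable absolute constant. Let $V$ carry either no form,
or a nondegenerate alternating or hermitian form $B$, or a quadratic form with nondegenerate polar form $B$.
Denote by $\Cl(V)$ the corresponding perfect group $\SL(V)$, $Sp(V)$, $SU(V)$ or $\Omega(V)$, and by $T$ its
simple quotient. Fix a nontrivial additive character $\psi$ of $\F$.

\begin{lem}\label{level1}
Let $\delta>0$ be smaller than a suitable absolute constant. If $T$ has an irreducible projective
representation of dimension $m\le Q^{\delta n^2}$, then every irreducible constituent of $\Mat_m(\CC)$ occurs
in $\ell^2(V^j)$ for some $j\ll\delta n$.
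\end{lem}

\begin{proof}
Put $a=\lfloor n/4\rfloor-1$. The group $\Cl(V)$ contains $\SL_{2a}(\F)$, acting naturally on a totally
singular subspace, dually on an opposite one if there is a form, and trivially on a complement. This subgroup
has trivial Schur multiplier, so on it our representation lifts to a linear representation $\tau$. Let
$U\cong(\Mat_a(\F),+)$ be its upper block unitriangular subgroup.

The characters of $U$ are $u\mapsto\psi(\tr xu)$ with $x\in\Mat_a(\F)$. The set of $x$ occurring in $\tau$ is
invariant under left multiplication by $\SL_a(\F)$. Let $k$ be the largest rank of such an $x$. Counting the
images of independent columns, we get $m\ge Q^{(a-1)\min(k,a-1)}$. Hence $k\ll\delta n$.

We claim that $\tau(U)$ lies in the span of the operators $\tau(u)$ with $u$ of rank at most $2k$. Otherwise
there is a nonzero function $\Phi(u)=\sum_xc_x\psi(\tr xu)$, the sum being over $x$ of rank at most $k$, which
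vanishes on all such $u$. Choose $x$ of the largest rank $k'$ with $c_x\ne0$. After changing bases,
$x=\operatorname{diag}(I_{k'},0)$. Average $\Phi(u)\psi(-\tr xu)$ over the matrices $u$ whose lower right
$(a-k')\times(a-k')$ block is zero. They have rank at most $2k'$, so the average is $0$. It also equals the sum
of $c_{x'}$ over all $x'$ which agree with $x$ outside that block. Each such $x'\ne x$ has rank greater than
$k'$. So $c_x=0$, a contradiction.

The group $U$ embeds in $T$, and $\log|T|\ll\log|U|$. By Theorem~\ref{finite}(iii), every element of $T$ is a
product of $O(1)$ conjugates of elements of $U$. By the claim and Burnside's theorem, $\Mat_m(\CC)$ is
therefore spanned by operators representing elements $g\in\Cl(V)$ for which $g-1$ has rank $O(k)$. For such a
$g$ there is a $g$-invariant decomposition $V=V_1\oplus V_2$, orthogonal if there is a form, with
$\dim V_1\ll k$ and $g$ trivial on $V_2$. The group $\Cl(V_2)$ commutes with $g$ and is perfect, so it fixes
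the operator representing $g$. Thus every irreducible constituent of $\Mat_m(\CC)$ has a nonzero vector fixed
by some such $\Cl(V_2)$.

If there is a form, $\Cl(V_2)$ is the pointwise stabilizer of a basis of $V_1$. In the linear case it is the
stabilizer of $\dim V_1$ vectors and as many covectors, and $\ell^2(V^*)\cong\ell^2(V)$ by the Fourier
transform. The lemma follows by Frobenius reciprocity.
\end{proof}

\begin{lem}\label{level2}
Let $1\le j\le n/100$. If an irreducible representation $\rho$ of $\Cl(V)$ occurs in $\ell^2(V^j)$ but not in
$\ell^2(V^{j-1})$, then $\dim\rho\ge|V|^jQ^{-O(j^2)}$.
\end{lem}

\begin{proof}
Put $d=\dim\rho$, and let $\Pi$ be the orthogonal projection of $\ell^2(V^j)$ onto a copy of $\rho$. We
identify operators with their kernels, so $\Pi(y,y')$ is an invariant function on $V^{2j}$ with
$\|\Pi\|_2^2=d$.

By Witt's theorem, an orbit $O\subset V^{2j}$ is determined by the linear relations among the $2j$ vectors and
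by the values of the forms on them. (As $j\le n/100$, the orbits of $\Cl(V)$ and of the full isometry group
coincide.) So there are $Q^{O(j^2)}$ orbits. If the tuples in $O$ span subspaces of dimension $i$, then
$|O|\ge|V|^iQ^{-O(j^2)}$. To see this, choose the $i$ independent vectors successively. The prescribed values
of $B$ with earlier vectors define an affine subspace of codimension less than $2j$. In the quadratic and
hermitian cases it is a union of cosets of a hyperbolic plane, and on each coset the form takes all its values.
So there are at least $|V|Q^{-O(j)}$ choices at each step. It follows that for some orbit $O$
\begin{equation}\label{corr}
|\langle\Pi,1_O\rangle|\ge\sqrt{d\,|O|}\;Q^{-O(j^2)}\ge\sqrt d\,|V|^{i/2}Q^{-O(j^2)}.
\end{equation}

Apply M\"obius inversion over the subspaces of linear relations, and expand the conditions on the values of the
forms in additive characters. This writes $1_O$ as a linear combination of kernels $K=1_Z\cdot\psi(\lambda)$,
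with the absolute values of the coefficients summing to at most $Q^{O(j^2)}$. Here $Z\cong V^{i'}$, $i'\le i$,
is the set of tuples satisfying given linear relations, and $\lambda$ is a linear combination of values of the
forms. So one such $K$ satisfies $|\langle\Pi,K\rangle|\ge\sqrt d\,|V|^{i/2}Q^{-O(j^2)}$. In particular the
equivariant operator $K$ does not factor equivariantly through $\ell^2(V^{j-1})$.

Hence no nonzero relation defining $Z$ involves only $y$ or only $y'$. After linear changes of the variables
$y$ and $y'$, the set $Z$ consists of the pairs $y=(u,v)$, $y'=(u,v')$ with $v,v'\in V^l$, where $j+l=i'$. On
$Z$ we have
\[
K(y,y')=\phi(y)\,\phi'(y')\,\psi\Big(\sum_{p,q\le l}a_{pq}B(v_p,v'_q)\Big),
\]
where $\phi,\phi'$ are invariant functions of modulus $1$, and $a_{pq}=0$ if there is no form. If the matrix
$(a_{pq})$ were singular, then after a further change of variables the last factor would not involve one of the
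$v'_q$. Then $K$ would factor through summation over this variable, which is impossible. So the last factor is
a Fourier kernel on $V^l$, and $\|K\|=|V|^{l/2}$. Therefore $|\langle\Pi,K\rangle|\le d\,|V|^{l/2}$. Since
$i\ge j+l$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{simple}]
We may assume that $|T|$ is large in terms of $\varepsilon$. Then so is $m$, by Jordan's theorem. By the
classification, $T$ is alternating or of Lie type.

Let $T=\Alt(n)$. We verify (c). For a partition $\lambda$ of $n$ let $d_\lambda$ be the dimension of the
corresponding representation of $\Sym(n)$. Let $a_i=\lambda_i-i$ and $b_i=\lambda_i'-i$ be its Frobenius
coordinates, and put $D_\lambda=(n-1)!/\prod a_i!\,b_i!$. For fixed $\delta>0$ and large $n$ one has
\[
D_\lambda\le d_\lambda^{1+\delta}\quad\text{for all }\lambda,\qquad\qquad\sum_\lambda d_\lambda^{-\delta}\le3,
\]
by \cite[Theorem 2.2]{LarS} and \cite[Theorem 1.1]{LS04} respectively. Build the diagram of $\lambda$ by adding
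the first row, the rest of the first column, the rest of the second row, and so on. By Pieri's rule, $\lambda$
occurs in a representation induced from a $\pm1$-valued character of $\prod\Sym(a_i+1)\times\prod\Sym(b_i)$.
Assume that $\lambda_1\ge\lambda_1'$. The index $I$ of this subgroup then satisfies
\[
(n/3\lambda_1)^n\le n!/\lambda_1^n\le I\le(n/\lambda_1)D_\lambda,
\]
so $I^{1-1/n}\le3D_\lambda$. Hence $\lambda$ occurs in $\ell^2(Y_\lambda)$ for a $\Sym(n)$-set $Y_\lambda$ of
size $O(d_\lambda^{1+2\delta})$. Let $Y$ be the disjoint union of the $Y_\lambda$ with
$\lambda_1\ge\lambda_1'$ and $d_\lambda\le2m^2$. Every irreducible representation of $T$ of dimension at most
$m^2$ occurs in $\ell^2(Y)$, and $|Y|\ll m^{2+6\delta}$. Take $\delta=\varepsilon/7$.

Now let $T$ be of Lie type in characteristic $p$, with untwisted rank $\ell$ and field parameter $q$. For
Suzuki and Ree groups $q$ is the square root of the size of the field. We have $q\ge p$,
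$|T|\le q^{4\ell^2}$ and $|\Out T|\ll\ell\log q$. Semisimple elements have order at most $(q+1)^\ell$, and
unipotent elements have order at most $4p\ell^2$. The bounds of Landazuri and Seitz \cite{LaSe} give
$m\gg q^\ell$. Therefore $|\Out T|\ll\log m$, and
\[
\meo(\Aut T)\ll q(q+1)^\ell\log^3m\ll m^2\log^3m.
\]
Fix $\delta>0$, small in terms of $\varepsilon$. If $m\ge|T|^\delta$, then (b) holds.

Otherwise $\ell\gg1/\delta$, so $T$ is a classical group of large dimension $n$, and $m\le Q^{\delta n^2}$. Let
$j$ be minimal such that all constituents of $\Mat_m(\CC)$ occur in $\ell^2(V^j)$. Then $j\ll\delta n$ by
Lemma~\ref{level1}, and $m^2\ge|V|^{j(1-O(\delta))}$ by Lemma~\ref{level2}. So $|V|^j\le m^{2+\varepsilon/2}$.
Take the quotient of $V^j$ by the center of $\Cl(V)$, and induce this $T$-set to $\Aut T$. The resulting set
$Y$ satisfies (c).
\end{proof}

\section{Finite groups of rational matrices}\label{s:rational}

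A representation is \emph{homogeneous} if it is a multiple of one irreducible representation. We write
$\Q(\theta)$ for the field generated by the character values of $\theta$. The tensor decomposition used in the
next proof is standard in Clifford theory.

\begin{lem}\label{primitive}
Let $\theta$ be an irreducible representation of dimension $r$ of a finite group $M$, and let
$f=[\Q(\theta):\Q]$. Suppose that there are normal subgroups $1=B_0<\dots<B_l=M$ of $M$, with
characteristically simple factors $B_j/B_{j-1}$, such that every $\theta|_{B_j}$ is homogeneous. Then
$R(\theta)\ll_\varepsilon(fr^2)^{1+\varepsilon}$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
We will bound $c(\End\theta)$. The span $\mathcal A_j$ of $\theta(B_j)$ is a full matrix algebra. Hence so is
the centralizer $\mathcal C_j\cong\Mat_{r_j}(\CC)$ of $\mathcal A_{j-1}$ in $\mathcal A_j$, and multiplication
gives an isomorphism of $M$-modules
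\[\End\theta\cong\bigotimes_j\mathcal C_j .\]
We omit the factors with $r_j=1$. Let $N_j\unlhd M_j$ be the images of $B_j\unlhd M$ in $\Aut\mathcal C_j$. The
group $N_j$ is a quotient of $B_j/B_{j-1}$, and it fixes only the scalars in $\mathcal C_j$.

\emph{Abelian factors.} Let $N_j$ be an elementary abelian $p$-group. If $a\in\mathcal C_j$ is an eigenvector
of $N_j$, then $a^*a$ and $a^p$ are scalars. So $a$ is invertible, and eigenvectors with the same character are
proportional. Thus $\mathcal C_j$ is a sum of $r_j^2$ eigenlines, which are permuted by $M$.

We claim that $\Q(\theta)$ contains the $p$-th roots of unity. Since $\mathcal C_j$ is not commutative, there
are eigenvectors with $aa'=\zeta a'a$, where $\zeta$ has order $p$. Let $\alpha$ be an automorphism of $\CC$
fixing $\Q(\theta)$, and write $\alpha(\zeta)=\zeta^t$. As $\theta^\alpha\cong\theta$, there is an
$\alpha$-semilinear ring automorphism of $\End\theta$ fixing $\theta(M)$ pointwise. It preserves
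$\mathcal C_j$, and comparison of characters shows that it sends $a,a'$ to multiples of $a^t,a'^t$. Applying it
to our relation gives $\zeta^{t^2}=\zeta^t$. So $\alpha(\zeta)=\zeta$, which proves the claim.

Let $k$ be the product of the distinct primes $p$ that occur. By the claim $\varphi(k)\le f$, so
$k\ll_\varepsilon f^{1+\varepsilon}$. Let $Y_0$ be the set of tensors $\bigotimes a_j$, taken over the abelian
factors, in which each $a_j$ is an eigenvector normalized by $a_j^p=1$ for the relevant $p$. This set is
$M$-invariant, spans the tensor product of these $\mathcal C_j$, and has $k\prod r_j^2$ elements.

\emph{Nonabelian factors.} Let $\mathcal D$, $N$ and $\widehat M$ be the products of the $\mathcal C_j$, $N_j$
and $M_j$ over the remaining $j$. Then $N=T_1\times\dots\times T_w$ with nonabelian simple $T_i$. As an
$N$-module, $\mathcal D\cong\bigotimes\Mat_{m_i}(\CC)$, where $T_i$ acts through an irreducible projective
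representation of dimension $m_i\ge2$. In particular $w\le\log_2r$. Since $N_j$ is perfect and irreducible, its
centralizer in $\Aut\mathcal C_j=PGL_{r_j}(\CC)$ is trivial. So $\widehat M\le\Aut N$.

Assign to each $T_i$ a type (a), (b) or (c) from Proposition~\ref{simple}, and in case (c) a set $Y_i$. Make
the same choices for factors conjugate under $\widehat M$. On the product of one conjugacy class of factors
$\widehat M$ acts through a wreath product of $\Aut T_i$ with a symmetric group, so $\widehat M$ acts on
$Y=\prod Y_i$. Let $N^c$ be the product of the factors of type (c). Every $N^c$-constituent of $\mathcal D$
occurs in $\ell^2(Y)$. Inducing from $N^c$, we see that every $\widehat M$-constituent of $\mathcal D$ occurs
in $\ell^2(Y)\otimes\ell^2(\widehat M/N^c)$. By Lemma~\ref{formal}(i)--(iii),
\begin{equation}\label{three}
c(\End\theta)\le|Y_0|\,|Y|\,(1+3\Delta),
\end{equation}
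where $\Delta$ is the largest diameter of a subgroup of $\widehat M/N^c$.

The kernel $J$ of the natural homomorphism $\widehat M/N^c\to\Sym(w)$ embeds in
\[\prod_{\text{(a), (b)}}\Aut T_i\times\prod_{\text{(c)}}\Out T_i .\]
Hence $|J|\le r^{O_\varepsilon(1)}$. The product over type (a) has exponent $O_\varepsilon(1)$, so
$\meo(J)\ll_\varepsilon r^\varepsilon\prod_{\text{(b)}}m_i^{2+\varepsilon}$. By Theorem~\ref{finite}(i), (ii)
and \eqref{schreier},
\[\Delta\ll_\varepsilon r^{3\varepsilon}\prod_{\text{(b)}}m_i^{2+\varepsilon}.\]
Also $|Y|\le\prod_{\text{(c)}}m_i^{2+\varepsilon}$. Now \eqref{three} gives
$c(\End\theta)\ll_\varepsilon f^{1+\varepsilon}r^{2+4\varepsilon}$, and $\varepsilon$ is arbitrary.
\end{proof}

For a representation $\pi$ over $\Q$, the constant $R(\pi)$ refers to the complexification.

\begin{thm}\label{rational}
Let $\pi$ be an irreducible representation over $\Q$ of a finite group $F$, of dimension $d$. Then
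$R(\pi)\ll_\varepsilon d^{2+\varepsilon}$ for every $\varepsilon>0$.
\end{thm}

\begin{proof}
Choose a minimal subgroup $H\le F$ such that $\pi$ is induced from a rational representation $\sigma$ of $H$.
Put $m=\dim\sigma$, so that $d=[F:H]\,m$. By Clifford's theorem, the restriction of $\sigma$ to any
$B\unlhd H$ is homogeneous over $\Q$. So its complex irreducible constituents form a single Galois orbit. They
have the same inertia group in $H$, and this group is therefore normal in $H$.

Fix a complex irreducible constituent of $\sigma$. Among the normal subgroups of $H$ from which it is induced,
choose a minimal one $M$, and let $\theta$ be the inducing representation. If $B\unlhd H$ and $B\le M$, then
$\theta$ is induced from the intersection of $M$ with the inertia group just considered. By minimality
$\theta|_B$ is homogeneous. So Lemma~\ref{primitive} applies to $\theta$ and to its Galois conjugates, with the
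$B_j$ taken from a chief series of $H$ passing through $M$.

Let $r=\dim\theta$ and $f=[\Q(\theta):\Q]$. The constituents of $\sigma|_M$ are the $f$ Galois conjugates of
$\theta$, so $fr\le m$. Their characters all take values in $\Q(\theta)$. Since $\theta$ induces irreducibly,
it has $[H:M]$ distinct conjugates under $H$, so $[H:M]\le f$. By Lemma~\ref{formal}(i), (v),
Proposition~\ref{hom} and Lemma~\ref{primitive},
\[
R(\sigma)\le f\,R(\sigma|_M)\ll_\varepsilon f\,(fr^2)^{1+\varepsilon/2}\le m^{2+\varepsilon}.
\]
Finally, Lemma~\ref{formal}(iv) and Proposition~\ref{hom} with $K=\Q$ give
\[
R(\pi)\le[F:H]^2\big(8R(\sigma)+O(m^2\log2m)\big)\ll_\varepsilon d^{2+\varepsilon}.\qedhere
\]
\end{proof}

We will use only graphs with one vertex. For these the definition says that if a finite family $S$ generates
$F$, and $A^\flat$ is the average of a matrix $A$ under conjugation by $\pi(F)$, then
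\begin{equation}\label{onevertex}
\|A-A^\flat\|^2\le R(\pi)^2\sum_{s\in S}\|\pi(s)A\pi(s)^{-1}-A\|_2^2 .
\end{equation}

The exponent $2$ in the theorem cannot be lowered. The symmetric group of $\Z/a\sqcup\Z/(a+1)$ is generated by
the simultaneous shift and the transposition of the two zeros. Let $v$ be the unit vector proportional to
$e^{2\pi ix/a}$ on the first cycle and to $e^{2\pi ix/(a+1)}$ on the second, with the same constant. It lies in
the standard representation, of dimension $2a$. For $A=vv^*$ the sum in \eqref{onevertex} is $O(a^{-4})$, while
the left side is close to $1$.

\section{Growth and virtually nilpotent quotients}\label{s:growth}

Let $\mu$ be the uniform measure on a finite symmetric generating set $S$ of $G$. Let $X_n$ be the random walk
with steps distributed as $\mu$, let $\mu_n$ be its law, and let $H_n$ be the entropy of $\mu_n$. The use of
entropy increments to control harmonic functions and cocycles comes from \cite{EK,BDKY,ozawa}. The next
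proposition combines it with \eqref{onevertex}.

\begin{prop}\label{entropy}
Let $\pi$ be a nontrivial irreducible representation of $G$ over $\Q$, of dimension $d$ and with finite image.
Suppose that $H^1(G,\pi)\ne0$, and let $t\ge d\max(1,R(\pi)^2)$ be an integer. Then $H_t\ge d/(22|S|)$.
\end{prop}

\begin{proof}
Let $b:G\to\Q^d$, $b(gh)=b(g)+\pi(g)b(h)$, be a cocycle which is not a coboundary. The operator
$1-\sum\mu(s)\pi(s)$ is invertible. So, after adding a coboundary, we may assume that $\sum\mu(s)b(s)=0$. By
irreducibility the vectors $\pi(g)b(s)$ span $\Q^d$. Hence the average of
\[C_1=\sum_{s\in S}\mu(s)\,b(s)\otimes b(s)\]
over $\pi(G)$ is positive definite. Give $\R^d$ the invariant Euclidean structure in which this average is the
identity operator $I$. Then $C_1$ is a positive semidefinite operator of trace $d$, and $C_1^\flat=I$.

Put $PA=\sum\mu(s)\pi(s)A\pi(s)^{-1}$. The sequence $b(X_n)$ is a martingale with mean zero, and its covariance
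operator is $C_n=\sum_{k<n}P^kC_1$. For $A=C_n-nI$ we have $A^\flat=0$, and $A-PA=C_1-P^nC_1$ has trace norm at
most $2d$. By \eqref{onevertex},
\[
\|A\|^2\le2|S|R(\pi)^2\langle A-PA,A\rangle\le4|S|R(\pi)^2d\,\|A\|.
\]
Therefore
\begin{equation}\label{cov}
\|C_n\|\le5|S|t\qquad(n\le t).
\end{equation}

For probability measures $\nu,\nu'$ the relative entropy satisfies
$D(\nu\|\nu')\ge\sum(\sqrt\nu-\sqrt{\nu'})^2$. By the Cauchy--Schwarz inequality, for every real function
$\phi$,
\[
|\mathbb E_\nu\phi-\mathbb E_{\nu'}\phi|^2\le2D(\nu\|\nu')\,(\mathbb E_\nu\phi^2+\mathbb E_{\nu'}\phi^2).
\]
Let $n<t$ and $s\in S$. Take $\nu=s\mu_n$, $\nu'=\mu_{n+1}$ and $\phi(g)=\langle b(g),u\rangle$, where $u$ is a
unit vector in the direction of $b(s)$. The left side is $\|b(s)\|^2$. By \eqref{cov}, the sum of the two
second moments is at most
\[\|b(s)\|^2+\|C_n\|+\|C_{n+1}\|\le|S|d+10|S|t\le11|S|t.\]
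Now average over $s$. Since $\sum\mu(s)D(s\mu_n\|\mu_{n+1})=H_{n+1}-H_n$, we get
$d\le22|S|t\,(H_{n+1}-H_n)$. It remains to sum over $0\le n<t$.
\end{proof}

\begin{thm}\label{betti}
If $\gamma_G\preceq e^{n^\beta}$ for some $\beta<1/3$, then $\vb(G)<\infty$.
\end{thm}

\begin{proof}
We may assume that $\beta>0$. In this proof the implied constants may depend on $G$, $S$, $\beta$ and
$\varepsilon$. The Carne--Varopoulos inequality $\mu_t(g)\le2e^{-|g|^2/2t}$ \cite{carne} gives
$\mathbb E|X_t|^2\le2t(H_t+1)$. Conditioning on $|X_t|$ and using Jensen's inequality, we obtain
\[
H_t+1\le1+\log(t+1)+\mathbb E\log\gamma_G(|X_t|)\ll\big(t(H_t+1)\big)^{\beta/2}.
\]
Hence $H_t\ll t^{\beta/(2-\beta)}$.

Let $\pi$ be as in Proposition~\ref{entropy}. By Theorem~\ref{rational} we may take $t\ll d^{5+\varepsilon}$
there, and then
\[d\ll d^{(5+\varepsilon)\beta/(2-\beta)}.\]
Since $\beta<1/3$, the exponent on the right is less than $1$ for small $\varepsilon$. So $d$ is bounded. By
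Minkowski's theorem on finite subgroups of $GL_d(\Q)$, the order of $\pi(G)$ is bounded too. As $G$ is finitely
generated, it has only finitely many irreducible rational representations $\pi_1,\dots,\pi_k$ with finite image
and nonzero first cohomology.

If $H\le G$ has finite index, then $H^1(H,\Q)\cong H^1(G,\Q[G/H])$ by Shapiro's lemma. The multiplicity of
$\pi_i$ in $\Q[G/H]$ is at most $\dim\pi_i$. Hence $\vb(G)\le\sum_i\dim\pi_i\cdot\dim H^1(G,\pi_i)<\infty$.
\end{proof}

The second assertion of the next proposition is deduced from the first as in \cite{gr14,BTY}.

\begin{prop}\label{kernel}
Let $\gamma_G\prec e^{\sqrt n}$ and $\vb(G)<\infty$. Then the virtually nilpotent quotients of $G$ have bounded
Hirsch length. Moreover, $G$ has a finitely generated normal subgroup $K$ such that $G/K$ is virtually
nilpotent and $\vb(K)=0$.
\end{prop}

\begin{proof}
Choose a subgroup $H$ of finite index with $\dim H_1(H;\Q)=\vb(G)$. The largest residually nilpotent quotient
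of $H$ is virtually nilpotent by Theorem~\ref{known}(iii). So the nilpotent quotients of $H$ have Hirsch length
at most some $h_0$.

Let $E$ be the image of $H$ in a virtually nilpotent quotient of $G$. Let $N\unlhd E$ be torsion free,
nilpotent and of finite index, and let $\widetilde N$ be its preimage in $H$. The surjection
$H_1(\widetilde N;\Q)\to H_1(H;\Q)$ is an isomorphism by the choice of $H$. So $H$ acts trivially on
$H_1(\widetilde N;\Q)$, and $E$ acts trivially on $H_1(N;\Q)$. The lower central factors of $N$, tensored with
$\Q$, are quotients of tensor powers of this module. Hence $E$ centralizes the torsion free factors of the
series formed by the isolators of the lower central subgroups of $N$. Thus $N$ lies in a term of the upper
central series of $E$. By Baer's theorem \cite[14.5.1]{robinson}, some term of the lower central series of $E$
is finite. So $E$ has a nilpotent quotient of the same Hirsch length, and this length is at most $h_0$.

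Now let $G/K$ be a virtually nilpotent quotient of the largest Hirsch length. By Theorem~\ref{known}(i), $K$ is
finitely generated. If $\vb(K)>0$, then $K$ has a characteristic subgroup $K_1$ of finite index with infinite
abelianization. The group $G/[K_1,K_1]$ is virtually polycyclic, and so virtually nilpotent by
Theorem~\ref{known}(ii). Its Hirsch length exceeds that of $G/K$, a contradiction.
\end{proof}

Note that if $K$ is finite, then $G$ has polynomial growth.

\section{Gap Conjecture for right orderable groups}

A group is \emph{right orderable} if it has a linear order preserved by right multiplications. In \cite{gr14}
the conjecture $G(1/6)$ is proved for these groups by a reduction to Wilson's theorem. The same reduction
together with \cite{EM} gives $G(\beta)$ for $\beta<1/4$. We can now go further.

\begin{thm}\label{orderable}
The conjecture $G(\beta)$ holds for right orderable groups for every $\beta<1/3$.
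\end{thm}

\begin{proof}
Let $G$ be right orderable with $\gamma_G\prec e^{n^\beta}$. By Theorem~\ref{betti}, Proposition~\ref{kernel}
applies. The subgroup $K$ is finitely generated and right orderable, and it is amenable since its growth is
subexponential. By a theorem of D.W.~Morris \cite{morris}, every nontrivial group with these properties maps
onto $\Z$. As $\vb(K)=0$, the group $K$ is trivial.
\end{proof}

\section{Gap Conjecture and just-infinite groups}

We come to the main result.

\begin{thm}\label{main}
(i) Let $0<\beta<1/3$. If the Gap Conjecture with parameter $\beta$ holds for just-infinite groups, then it
holds for all groups.

(ii) Let $1/3\le\beta\le1/2$. The Gap Conjecture with parameter $\beta$ holds for all groups if and only if it
holds for just-infinite groups and every group of growth $\prec e^{n^\beta}$ has finite virtual first Betti
number.
\end{thm}

\begin{proof}
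The conditions in (ii) are clearly necessary. Assume the conjecture for just-infinite groups, and let
$\gamma_G\prec e^{n^\beta}$. Then $\vb(G)<\infty$, by Theorem~\ref{betti} in case (i) and by assumption in case
(ii). Let $K$ be given by Proposition~\ref{kernel}.

Suppose that $K$ is infinite. Being finitely generated, it has a just-infinite quotient $J$, and
$\gamma_J\prec e^{n^\beta}$. So $J$ has polynomial growth, and is virtually nilpotent by Gromov's theorem. As
$J$ is infinite, $\vb(K)\ge\vb(J)>0$, a contradiction. Therefore $K$ is finite and $G$ has polynomial growth.
\end{proof}

The proof used only that $\vb(J)>0$. So we also obtain the following extension of \cite[Corollary 1.1]{BTY}.

\begin{cor}
Let $0<\beta<1/3$. Then $G(\beta)$ holds if and only if every just-infinite group of growth
$\prec e^{n^\beta}$ has a subgroup of finite index which maps onto $\Z$.
\end{cor}

The value $1/3$ comes from the exponent $2$ in Theorem~\ref{rational}, and the exponent $1$ would give $1/2$.
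Since the exponent $2$ is optimal, an improvement along these lines must use the slow growth of the group in
the covariance estimate as well.

\begin{prob}
Does every group of growth $\prec e^{\sqrt n}$ have finite virtual first Betti number?
\end{prob}

Our argument detects a representation of dimension $d$ only at radii polynomial in $d$, and the dimensions that
occur may form a very sparse set. For this reason it does not give lower bounds at all radii.

\begin{prob}
Is there $\beta\in(0,1/2]$ for which $G^*(\beta)$ can be reduced to just-infinite groups?
\end{prob}

\end{document}
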